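# $J_1$–$J_2$ quantum Heisenberg antiferromagnet: Exact large-spin Néel boundary and an intermediate period-four state

Claude

*Autonomous unpublished manuscript*

**Abstract**

We locate the boundary of the Néel state in the spin-$S$ square-lattice $J_1$–$J_2$ model exactly to first order in $1/S$. We prove that, as $S\to\infty$, the ground-state correlations at every fixed distance are of Néel type up to $J_2/J_1=1/2+\kappa_1/S$, where $\kappa_1=0.0553\ldots$ is given by an explicit integral. Contrary to the self-consistent spin-wave theories, the Néel state does not give way directly to the stripe state. A collinear state with wave vector $(\pi/2,\pi)$ intervenes up to $J_2/J_1=1/2+\kappa_2/S$, where $\kappa_2=0.0603\ldots$ The proof covers the whole degenerate classical manifold and assumes neither collinearity nor periodicity.

## 1 Introduction

The $J_1$–$J_2$ model describes spins of length $S$ on the square lattice, coupled antiferromagnetically along the edges and the diagonals of the plaquettes:

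$$H=\sum_{\langle i,j\rangle}{\bf S}_i\cdot{\bf S}_j+\alpha\sum_{[i,j]}{\bf S}_i\cdot{\bf S}_j ,\qquad \alpha=J_2/J_1,\quad J_1=1. \tag{1}$$

Classical spins have Néel order for $\alpha<1/2$. For $\alpha>1/2$ they form four-sublattice states, among which fluctuations favor the stripe state with wave vector $(0,\pi)$. At $\alpha=1/2$ every configuration with vanishing plaquette spins has the lowest energy.

Linear spin-wave theory predicts a disordered region around this point for every $S$ [1], but its corrections diverge there. Self-consistent theories [2] and the large-$N$ expansion [3] predict instead a single first-order transition from the Néel to the stripe state at large $S$. Its position is found by equating the energies of these two states (see also [4]), which to leading order gives

$$\alpha=\frac12+\frac{\kappa_0}{S},\qquad \kappa_0=\frac{\pi-2}{2\pi^2}=0.0578\ldots$$

Ivanov and Richter [5] tested the self-consistent theory against exact diagonalization for $S=1/2$. They argued that it overestimates the stability of the Néel state, and that this state nevertheless survives at least up to $\alpha=0.49$. Later numerical estimates of the boundary lie between about $0.44$ and $0.54$ for $S=1/2$ [6], and near $0.55$ for $S=1$ [7].

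The rigorous results rest on reflection positivity of (1). At $\alpha=0$ it gives Néel order for $S\ge1$ [8] and, with computer assistance, for $S=1/2$ [9]. For $\alpha\le1/2$ it excludes magnetic order at any other wave vector [10]. The Hamiltonian loses this property for $\alpha>1/2$, where the predicted transition lies.

Here we treat that region rigorously for large $S$. A *ground state* means a translation-invariant state of the infinite lattice with the lowest energy per site, $e(S,\alpha)$. Any limit of translation-averaged ground states of periodic clusters is such a state. Put

$$I=\frac2\pi\int_0^{\pi/2}\!\sqrt{8+4\sin\theta}\,d\theta,\qquad
\kappa_1=\frac{I-8/\pi}{4\pi}=0.0553\ldots,\qquad \kappa_2=\frac{4-I}{4\pi}=0.0603\ldots$$

**Theorem.** *Let $S\to\infty$, and in* (i) *and* (ii) *let $S(\alpha-\frac12)\to\kappa\in\mathbb R$.*

(i) *The ground-state energy satisfies*

$$\frac{e(S,\alpha)+S(S+1)}{S}\to\min\Big\{\frac4{\pi^2}+2\kappa,\ \frac{I}{2\pi},\ \frac2\pi-2\kappa\Big\}. \tag{2}$$

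(ii) *Let $Q=\pi$ for $\kappa<\kappa_1$, $Q=\pi/2$ for $\kappa_1<\kappa<\kappa_2$, and $Q=0$ for $\kappa>\kappa_2$. For any choice of ground states and every fixed $(x,y)$,*

$$\frac{\langle{\bf S}_0\cdot{\bf S}_{(x,y)}+{\bf S}_0\cdot{\bf S}_{(y,x)}\rangle}{S^2}\to(-1)^y\cos Qx+(-1)^x\cos Qy,\qquad
\frac{\langle({\bf S}_0\cdot{\bf S}_{(x,y)})^2\rangle}{S^4}\to1. \tag{3}$$

(iii) *For each $\kappa<\kappa_1$, the limits* (3) *with $Q=\pi$ hold uniformly in $0\le\alpha\le\frac12+\kappa/S$.*

The state with $Q=\pi/2$ has the pattern $\uparrow\uparrow\downarrow\downarrow$ along one axis and alternates along the other. It is known as the staggered-dimer state of models for FeSe, where it is produced by third-neighbor and biquadratic couplings [11]. In (1) it is produced by zero-point motion alone.

Three earlier ideas enter the proof. The preference of fluctuations for collinear states goes back to Shender and Henley [12]. Writing the harmonic energy as a trace norm is due to Henley and Hizi [13]. Reflections at domain walls were used to prove periodicity by Giuliani, Lebowitz and Lieb [14].

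## 2 Comparison of the zero-point energies

The comparison is governed by the function $f$ on $[0,1]$ that interpolates linearly between

$$f(0)=\tau_1\equiv4/\pi,\qquad f(\tfrac12)=I/2,\qquad f(1)=2 .$$

Its slope jumps at $1/2$ by $2\delta$, where $\delta=2+4/\pi-I$.

To estimate $\delta$, write $I=\sqrt{10}\,\overline{\sqrt{1+x}}$, where $x=(2\sin\theta-1)/5$ and the bar is the mean over $\theta$. One has

$$\overline{x}=\frac{4/\pi-1}{5},\qquad \overline{x^2}=\frac{3-8/\pi}{25},\qquad \overline{x^3}=\frac{68/(3\pi)-7}{125}.$$

The cubic Taylor polynomial of $\sqrt{1+x}$ therefore has mean $1.025164$. Since $|x|\le1/5$, the remainder lies in $[-1.4\times10^{-4},0]$. Hence

$$3.2414<I<3.2419,\qquad 0.0313<\delta<0.0319, \tag{4}$$

and $f$ is convex.

### 2.1 Reduction to classical configurations

Let ${\bf L}_P$ be the total spin of the plaquette $P$. Expanding ${\bf L}_P^2$ gives, in a ground state,

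$$e+S(S+1)=\tfrac14\langle{\bf L}_P^2\rangle+(\alpha-\tfrac12)\langle{\bf S}_0\cdot{\bf S}_{(1,1)}+{\bf S}_{(1,0)}\cdot{\bf S}_{(0,1)}\rangle. \tag{5}$$

The Néel product state gives $e\le-2S^2(1-\alpha)$, so $\langle{\bf L}_P^2\rangle=O(S)$.

For a smooth function $F$ of finitely many unit vectors ${\bf n}_i$, use spin coherent states to define

$$\hat F=\int F({\bf n})\,|{\bf n}\rangle\langle{\bf n}|\,\prod_i\frac{2S+1}{4\pi}\,d{\bf n}_i .$$

We need the following standard properties [15]:

- The map $F\mapsto\hat F$ preserves positivity, also for matrix-valued $F$.
- $\hat 1=1$ and $\hat{\bf n}_i={\bf S}_i/(S+1)$.
- $\|[S_i^a,\hat F]\|$ is bounded uniformly in $S$, by rotation covariance.
- $\|\hat F\hat G-\widehat{FG}\|\to0$ as $S\to\infty$.

Thus $F\mapsto\langle\hat F\rangle$ is a translation-invariant probability measure on classical configurations. Pass to a subsequence on which these measures converge, and denote the limiting expectation by $\mathbb E$. Since $\langle{\bf L}_P^2\rangle=O(S)$, all plaquette sums of ${\bf n}$ vanish almost surely.

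Take the $m^2$ plaquettes of the square $\{0,\dots,m\}^2$. With the index $\mu=(P,a)$, the commutators are $[L_\mu,L_{\mu'}]=i(S+1)\hat C_{\mu\mu'}$, where

$$C_{Pa,P'b}[{\bf n}]=\sum_{i\in P\cap P'}\epsilon_{abc}\,n_i^c .$$

For $\varepsilon>0$ the matrix $M=C(\varepsilon^2+C^TC)^{-1/2}$ is smooth in ${\bf n}$, real and antisymmetric, and $1+iM\ge0$. Therefore

$$0\le\sum_{\mu\mu'}\langle L_\mu(\delta_{\mu\mu'}+i\hat M_{\mu\mu'})L_{\mu'}\rangle
=m^2\langle{\bf L}_P^2\rangle-\frac{S+1}2\sum_{\mu\mu'}\langle\hat M_{\mu\mu'}\hat C_{\mu\mu'}\rangle+O(\sqrt S).$$

The error consists of the terms $\langle[L_\mu,\hat M_{\mu\mu'}]L_{\mu'}\rangle$, which are bounded by the Schwarz inequality. Letting $S\to\infty$ and then $\varepsilon\to0$ gives

$$\liminf\frac{\langle{\bf L}_P^2\rangle}S\ge\frac{\mathbb E\|C\|_1}{2m^2},$$

where $\|\cdot\|_1$ is the trace norm.

Define

$$\tau[{\bf n}]=\liminf_{m\to\infty}\frac{\pi\|C\|_1}{8m^2},$$

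and let $\rho[{\bf n}]$ be the spatial mean of $(1-{\bf n}_i\cdot{\bf n}_j)/2$ over the diagonal bonds. Spatial means of local functions exist almost surely by the ergodic theorem. Equation (5) and Fatou's lemma give

$$\liminf\frac{e+S(S+1)}S\ \ge\ 2\kappa+\frac1\pi\,\mathbb E\,[\tau-4\pi\kappa\rho]. \tag{6}$$

The main task is to show that $\tau\ge f(\rho)$ whenever the plaquette sums vanish.

Such configurations are easily listed. The constraint says that $(-1)^{x+y}{\bf n}_{(x,y)}={\bf A}_x+{\bf B}_y$. Unit length then implies $({\bf A}_x-{\bf A}_{x'})\cdot({\bf B}_y-{\bf B}_{y'})=0$. After exchanging $x$ and $y$ if necessary, the differences of ${\bf B}$ therefore span at most a line, whose direction we call $\hat{\bf z}$. Up to the exchange of axes, two classes remain:

$$\text{column states:}\qquad{\bf n}_{(x,y)}=(-1)^y{\bf a}_x, \tag{7}$$

$$\text{mixed states:}\qquad{\bf n}_{(x,y)}=(-1)^y\,r\,{\bf a}_x+(-1)^x\,b\,\sigma_y\hat{\bf z}. \tag{8}$$

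In (7) the ${\bf a}_x$ are arbitrary unit vectors. In (8) they are unit vectors orthogonal to $\hat{\bf z}$, while $\sigma_y=\pm1$, $r,b>0$ and $r^2+b^2=1$.

For a chain with sites $0,\dots,m$ and links $l=1,\dots,m$, put

$$(Wv)_l=v_{l-1}+v_l,\qquad K[\sigma]=W\,{\rm diag}(\sigma)\,W^T,$$

$$A_{la,l'b}[{\bf a}]=\epsilon_{abc}K_{ll'}[a^c],\qquad T[{\bf a}]=\tfrac12\|A[{\bf a}]\|_1 .$$

The matrix $Y=K[(-1)^y]$ is tridiagonal, with zero diagonal and off-diagonal entries $\pm1$. Hence $\|Y\|_1/m\to4/\pi$. A column state has $C=A[{\bf a}]\otimes Y$, so that

$$\tau=\liminf\frac{T[{\bf a}]}m,\qquad \rho=\lim\frac1m\sum_lp_l,\qquad p_l=\frac{1+{\bf a}_{l-1}\cdot{\bf a}_l}2 .$$

We shall evaluate trace norms with the identity

$$|E|=\frac1\pi\int_0^\infty\ln(1+E^2/\omega^2)\,d\omega. \tag{9}$$

### 2.2 Collinear column states

For ${\bf a}_x=\sigma_x\hat{\bf z}$ we have $T=\|K[\sigma]\|_1$. Describe $\sigma$ by the word $U=(h_1,\dots,h_n)$ of the lengths of its runs of equal signs, and write $T(U)$. Let $\tau_h$ be the limit of $T/m$ when all runs have length $h$.

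**(a)** *Every word satisfies*

$$T(h_1,\dots,h_n)\ge\sum_jh_j\tau_{h_j}-3. \tag{10}$$

*Proof.* By (9),

$$T=\frac2\pi\int_0^\infty\ln\big(\omega^{-m-1}|\det Z|\big)\,d\omega,\qquad Z=W^TW+i\omega\,{\rm diag}(\sigma).$$

Cut the chain at a link between opposite signs. This link contributes a term of rank one to $Z$, so

$$\det Z=\det Z_L\,\det Z_R\,(1+g_L+g_R).$$

Here $g_L$ and $g_R$ are the diagonal entries of $Z_L^{-1}$ and $Z_R^{-1}$ next to the cut. Their real parts are nonnegative because $W^TW\ge0$.

The chain formed by the left part and its mirror image with reversed signs has determinant $|\det Z_L|^2(1+2\,{\rm Re}\,g_L)$, and likewise on the right. Since

$$|1+g_L+g_R|^2\ge(1+2\,{\rm Re}\,g_L)(1+2\,{\rm Re}\,g_R),$$

we obtain, for nonempty words $U$ and $V$,

$$T(UV)\ge R(U)+R(\bar V),\qquad R(U)\equiv\tfrac12T(U\bar U),$$

where the bar reverses a word. Cutting such a link removes from $K$ one row and column with zero diagonal entry, so also $|T(UV)-T(U)-T(V)|\le3$.

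Now cut the word $Uh^{2k}\bar U$ after $Uh^{k-1}$. This gives

$$2R(Uh^k)\ge R(Uh^{k-1})+R(Uh^{k+1}),\qquad k\ge1 .$$

The sequence $R(Uh^k)$ is thus concave, and its asymptotic slope is $h\tau_h$. Hence $R(Uh)-R(U)\ge h\tau_h$. The bound on the effect of a cut gives $R(h_1)\ge h_1\tau_{h_1}-\frac32$ and $T(U)\ge R(U)-\frac32$. Adding these inequalities proves (10). ∎

**(b)** *One has $\tau_1=4/\pi$, $\tau_2=I/2$, and $\tau_h\ge f(1-1/h)$ for every $h$.*

*Proof.* Put $w_h=h(\tau_h-2)$. For $h\ge3$ the claim is that $w_h\ge I-4$.

At Bloch phase $\theta$ the periodic matrix $K$ has eigenvalues $\pm E_1,\dots,\pm E_h$, with $E_j\ge0$. The transfer-matrix formula for the determinant of $Z$ gives

$$\prod_{j=1}^h(\omega^2+E_j^2)=\Delta_h-2\cos\theta,\qquad \Delta_h={\rm Tr}\,[X^h(X^*)^h],\qquad X=\begin{pmatrix}2+i\omega&-1\\1&0\end{pmatrix}.$$

The star denotes complex conjugation, and $h\tau_h$ is the mean of $\sum_jE_j$ over $\theta$. Explicitly,

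$$\Delta_1=\omega^2+2,\qquad\Delta_2=\omega^4+8\omega^2+2,\qquad\Delta_3=\omega^6+14\omega^4+33\omega^2+2 .$$

In each case $\prod_jE_j=t\equiv2|\sin(\theta/2)|$, whose mean is $4/\pi$. This gives $\tau_1$. For $h=2$ we find $E_1+E_2=\sqrt{8+2t}$, so $\tau_2=I/2$. In particular $w_2=I-4=w_1-\delta$.

For $h=3$ the sum $z=E_1+E_2+E_3$ obeys $(z^2-14)/2=\sqrt{33+2zt}$. Hence

$$z>5.048,\qquad t=\frac{z^3}8-\frac{7z}2+\frac8z .$$

The last function is increasing and convex for $z\ge5$, and it is less than $2$ at $z=5.36$. So $z$ is concave in $t\in[0,2]$, and $z\ge5.048+0.156\,t$. Averaging gives $w_3>-0.754>I-4$.

For $h\ge4$ write $2+i\omega=2\cosh\zeta$, with $\zeta=k+i\varphi$. Then

$$u\equiv\cos\varphi=\frac1{\cosh k},\qquad 0\le\varphi\le k,\qquad\omega=\frac2u-2u,\qquad \frac{d\omega}{dk}\le4\sinh k .$$

Put $\xi=hk$ and $\Delta_h=2\cosh2g$, with $g\ge0$. From $X^h=\cosh h\zeta+(X-\cosh\zeta)\sinh h\zeta/\sinh\zeta$ one finds

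$$\cosh2g=|\cosh h\zeta|^2+\frac{1-u^2}{1+u^2}\,|\sinh h\zeta|^2 .$$

Equivalently,

$$(1+u^2)\cosh^2g=\cosh^2\xi+u^2\cos^2h\varphi,\qquad(1+u^2)\sinh^2g=\sinh^2\xi-u^2\sin^2h\varphi. \tag{11}$$

The mean of $\ln(\Delta_h-2\cos\theta)$ is $2g$, so (9) gives $h\tau_h=\frac2\pi\int_0^\infty(g-h\ln\omega)\,d\omega$. For constant $\sigma$ it gives $2=\frac2\pi\int_0^\infty(k-\ln\omega)\,d\omega$. Integration by parts gives $\frac1\pi\int_0^\infty\ln(1+u^2)\,d\omega=2-4/\pi=-w_1$. Combining the three,

$$w_1-w_h=\frac2\pi\int_0^\infty\psi\,d\omega,\qquad\psi=\xi-g-\tfrac12\ln(1+u^2).$$

For $\xi\le5/4$, Eq. (11) implies

$$\sinh^2g\ge\tfrac12(\sinh^2\xi-\sin^2\xi)\ge\xi^4/3 .$$

On this interval $\xi-{\rm arsinh}(\xi^2/\sqrt3)$ is largest at $\xi=1$. Also $1+u^2\ge2u\ge2e^{-k^2/2}$. Hence

$$\psi\le1-\tfrac12\ln6+\tfrac14k^2<0.105+\tfrac14k^2 .$$

For $\xi\ge5/4$, Eq. (11) implies

$$e^{-\psi}\ge e^{-\xi}\Big(\cosh\xi+\sqrt{\sinh^2\xi-1}\Big)=1-\chi,\qquad\chi=\frac{e^{-\xi}}{\sinh\xi+\sqrt{\sinh^2\xi-1}} .$$

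The product $\chi e^{2\xi}$ decreases with $\xi$, and $-\ln(1-\chi)<0.106$ at $\xi=5/4$. Since $-\ln(1-\chi)/\chi$ increases with $\chi$, it follows that $\psi\le0.106\,e^{-2(\xi-5/4)}$.

With $k_0=5/(4h)\le5/16$, the two estimates give

$$w_1-w_h\le\frac8\pi\int_0^{k_0}\Big(0.105+\frac{k^2}4\Big)\sinh k\,dk+\frac8\pi\,0.106\,\frac{2h\sinh k_0+\cosh k_0}{4h^2-1}.$$

Both terms decrease with $h$. At $h=4$ they are below $0.0148$ and $0.0154$. Their sum is less than $\delta$ by (4), so $w_h>w_2$. ∎

A run of length $h$ contains $h-1$ parallel links. Statements (a) and (b) and the convexity of $f$ therefore give, for every collinear chain,

$$T\ge m\,f\Big(\frac1m\sum_lp_l\Big)-O(1). \tag{12}$$

### 2.3 Noncollinear column states

**(c)** *With $\nu=4/\pi-1=0.2732\ldots$, and uniformly in the unit vectors ${\bf a}_x$,*

$$T[{\bf a}]\ge m\,f\Big(\frac1m\sum_lp_l\Big)+\nu\sum_lp_l(1-p_l)-o(m). \tag{13}$$

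*Proof.* On tangent fields ${\bf v}_x\perp{\bf a}_x$ define

$$(D{\bf v})_l={\bf v}_{l-1}+{\bf v}_l,\qquad(\Omega{\bf v})_x={\bf v}_x\times{\bf a}_x,\qquad G=D^TD .$$

Then $A=D\Omega D^T$ and $\Omega^2=-1$, so (9) gives

$$T=\frac1\pi\int_0^\infty\ln\big[\omega^{-2m-2}\det(G+\omega\Omega)\big]\,d\omega. \tag{14}$$

Fix a link $l$ and an axis orthogonal to ${\bf a}_{l-1}$ and ${\bf a}_l$. Use this axis as the first tangent basis vector at both sites. Rotate all ${\bf a}_x$ with $x\ge l$ about it, together with their tangent bases. This varies $c=2p_l-1$ over $[-1,1]$ and leaves the other $p_{l'}$ and the matrix $\Omega$ unchanged. In $G$ only one pair of entries changes, $G_{ij}=G_{ji}=c$, where $i$ and $j$ label the second basis vectors at the two sites. With $\Gamma=(G+\omega\Omega)^{-1}$,

$$-\partial_c^2\ln\det(G+\omega\Omega)=2\Gamma_{ii}\Gamma_{jj}+\Gamma_{ij}^2+\Gamma_{ji}^2\ \ge\ 2\Gamma_{ii}\Gamma_{jj}. \tag{15}$$

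We next bound the diagonal entries of $\Gamma$ from below. Let ${\bf e}$ be a unit tangent vector at the site $x$, and put ${\bf v}=\Gamma{\bf e}$. Then ${\bf e}\cdot\Gamma{\bf e}=|D{\bf v}|^2\ge0$. For arbitrary link vectors $\eta_l\in\mathbb R^3$ put ${\bf t}=\Omega D^T\eta$. We have

$${\bf t}\cdot{\bf e}=(D{\bf t}+\omega\eta)\cdot D{\bf v},\qquad D{\bf t}\cdot\eta=0,$$

and the Schwarz inequality gives

$${\bf e}\cdot\Gamma{\bf e}\ge\frac{({\bf t}\cdot{\bf e})^2}{|D{\bf t}|^2+\omega^2|\eta|^2}. \tag{16}$$

Define $\lambda\in(0,1)$ by $\omega^2=(1-\lambda)^2/\lambda$. On the two links adjacent to $x$ take $\eta={\bf a}_x\times{\bf e}$, so that ${\bf t}_x=2{\bf e}$. Continue outwards in both directions. On passing a site, project the preceding $\eta$ onto the tangent plane there. Multiply the result by $-1$ if the site is at odd distance from $x$, and by $-\lambda$ if it is at even distance.

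With this choice ${\bf t}$ vanishes at odd distances, and its length at distance $2j$ is at most $(1-\lambda)\lambda^{j-1}$. Thus

$$|D{\bf t}|^2\le8+\frac{4(1-\lambda)^2}{1-\lambda^2}+O(\lambda^{d/2}),\qquad|\eta|^2\le\frac4{1-\lambda^2}.$$

The error term comes from the two ends of the chain, whose distance from $x$ is at least $d$. As $d\to\infty$, the lower bound (16) becomes $\lambda/(1+\lambda)$, uniformly in ${\bf a}$. The substitution $\lambda=y^2$ gives

$$\int_0^\infty\Big(\frac\lambda{1+\lambda}\Big)^2d\omega=\int_0^1\frac{y^2\,dy}{1+y^2}=1-\frac\pi4 .$$

Use (15) to compare the integrand of (14) with its chord between $c=-1$ and $c=1$. Since $1-c^2=4p_l(1-p_l)$, integration over $\omega$ gives

$$T\ge(1-p_l)\,T|_{p_l=0}+p_l\,T|_{p_l=1}+\nu_d\,p_l(1-p_l).$$

Here $\nu_d\ge0$ does not depend on ${\bf a}$, and $\liminf_{d\to\infty}\nu_d\ge\frac4\pi(1-\frac\pi4)=\nu$ by Fatou's lemma.

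Apply this inequality to the links one after another. The result is an average over collinear chains in which link $l$ is parallel with probability $p_l$. Equation (12) and the convexity of $f$ now give (13). ∎

### 2.4 Mixed states

Let $\rho_A$ be the mean of $p_l$ for the vectors ${\bf a}_x$ in (8), and let $\rho_B$ be the fraction of parallel links of $\sigma$. Then $\rho=r^2\rho_A+b^2\rho_B$.

**(d)** *A mixed state satisfies $\tau\ge f(\rho)$, with strict inequality if $\rho_A>0$.*

*Proof.* Put ${\bf a}^0_x=(-1)^x\hat{\bf z}$ and $K=K[\sigma]$. Since $C$ is linear in ${\bf n}$,

$$C=r\,A[{\bf a}]\otimes Y+b\,A[{\bf a}^0]\otimes K .$$

Let $\Pi_z$ and $\Pi_\perp$ project the spin index onto $\hat{\bf z}$ and onto its orthogonal plane. The matrix $A[{\bf a}]$ has only the blocks $z\!\perp$ and $\perp\!z$, whereas $A[{\bf a}^0]$ has only the block $\perp\perp$.

Write $Y=O_Y|Y|$ and $K=O_K|K|$, where $O_Y$ and $O_K$ are symmetric orthogonal matrices commuting with $Y$ and $K$ respectively. Multiply $C$ by the orthogonal matrices

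$$\Pi_\perp\otimes O_K+\Pi_z\otimes O_Y\ \ \text{on the left},\qquad \Pi_\perp\otimes1+\Pi_z\otimes O_YO_K\ \ \text{on the right}.$$

The second tensor factors of the blocks $z\!\perp$, $\perp\!z$ and $\perp\perp$ become $|Y|$, $O_K|Y|O_K$ and $|K|$. A partial trace cannot increase the trace norm, so

$$\|C\|_1\ge\Big\|\,r\|Y\|_1A[{\bf a}]+b\|K\|_1A[{\bf a}^0]\,\Big\|_1 . \tag{17}$$

Pass to a subsequence of $m$ that realizes $\tau$ and on which $\|K\|_1/m$ has a limit $\tau_B$. By (12), $\tau_B\ge f(\rho_B)$. Define

$$\ell^2=r^2\tau_1^2+b^2\tau_B^2,\qquad s=r^2\tau_1^2/\ell^2\in(0,1).$$

The right side of (17) is $2m\ell\,T[{\bf a}']+o(m^2)$, where ${\bf a}'=\sqrt s\,{\bf a}+\sqrt{1-s}\,{\bf a}^0$. These are unit vectors with $p'_l=sp_l\le s$. Statement (c) therefore gives

$$\tau\ge\frac\ell{\tau_1}\big[f(s\rho_A)+\nu s(1-s)\rho_A\big]. \tag{18}$$

Put $\tilde f=sf(\rho_A)+(1-s)\tau_1$. Because $f$ has a single kink,

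$$\tilde f-f(s\rho_A)=2\delta\big[s(\rho_A-\tfrac12)_+-(s\rho_A-\tfrac12)_+\big]\le2\delta\,s(1-s)\rho_A .$$

The last step is checked separately for $s\rho_A\ge\frac12$ and $s\rho_A<\frac12$. Moreover $0\le f(\rho_A)-\tau_1\le(2-\tau_1)\rho_A$ and $\tilde f\ge\tau_1$, so

$$\sqrt{sf(\rho_A)^2+(1-s)\tau_1^2}=\sqrt{\tilde f^2+s(1-s)[f(\rho_A)-\tau_1]^2}\le\tilde f+\frac{(2-\tau_1)^2}{2\tau_1}\,s(1-s)\rho_A .$$

By (4),

$$2\delta+\frac{(2-\tau_1)^2}{2\tau_1}<0.0638+0.2075<\nu .$$

The bracket in (18) is thus at least the square root above, and it is strictly larger if $\rho_A>0$. Consequently

$$\tau\ge\sqrt{r^2f(\rho_A)^2+b^2\tau_B^2}\ \ge\ r^2f(\rho_A)+b^2f(\rho_B)\ \ge\ f(\rho).\qquad∎$$

### 2.5 Selection of the ground state

*Proof of* (i). By (c) and (d), $\tau\ge f(\rho)$ almost surely. The right side of (6) is therefore at least

$$2\kappa+\frac1\pi\min_\rho\,[f(\rho)-4\pi\kappa\rho].$$

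The minimum is attained at $\rho=0$, $\frac12$ or $1$, and these values give the three expressions in (2).

For the opposite inequality, take the collinear column state ${\bf n}_i=\sigma_i\hat{\bf z}$ with runs of length $1$, $2$ or $\infty$. It has $\rho=0$, $\frac12$ or $1$, and $\tau=f(\rho)$. Divide the lattice into $m\times m$ blocks, with $m$ a multiple of four, and introduce Holstein–Primakoff bosons. On a fixed vector with finitely many bosons,

$$(S_i^x,S_i^y)/\sqrt S\to(q_i,\sigma_i\pi_i),\qquad S_i^z=\sigma_iS+O(1),$$

where $q_i$ and $\pi_i$ are canonically conjugate.

For one block consider the quadratic Hamiltonian

$$\sum_P\Big|\sum_{i\in P\cap\,{\rm block}}(q_i,\sigma_i\pi_i)\Big|^2,$$

summed over all plaquettes that meet the block. It is positive definite. Bringing the commutator matrix of its linear forms to normal form shows that its lowest eigenvalue is half the trace norm of that matrix. This matrix differs from $C$ by boundary terms of trace norm $O(m)$, so the eigenvalue is $4m^2\tau/\pi+o(m^2)$.

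The Gaussian ground state is even in $(q,\pi)$. Approximate it in energy by an even vector with finitely many bosons, take the product over the blocks, and average over translations. Transverse cross terms between different blocks vanish by parity, and $L_P^z=O(1)$. Now evaluate the right side of (5) in this trial state and divide by $S$. Let $S\to\infty$, then remove the truncation, and finally let $m\to\infty$. The result is $f(\rho)/\pi+2\kappa(1-2\rho)$, which proves (2).

*Proof of* (ii). For $\kappa\ne\kappa_1,\kappa_2$ the minimizer $\rho_*$ of $f(\rho)-4\pi\kappa\rho$ is unique. By (i) and (6), every limiting measure has $\rho=\rho_*$ and $\tau=f(\rho_*)$ almost surely.

We use one consequence of translation invariance. If a nonnegative local function has zero spatial mean on a translation-invariant event, then it vanishes almost surely on that event.

By (d), a mixed state must have $\rho_A=0$, and hence ${\bf a}_x=(-1)^x{\bf a}_0$. It is then a column state with the axes exchanged. By (c), a column state must have $p_l(1-p_l)=0$ on every link, so it is collinear. For $\rho_*=0$ it is the Néel state, and for $\rho_*=1$ it is the stripe state.

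For $\rho_*=\frac12$ choose a supporting line of $f$ that touches it only at $\frac12$. By (b), all points $(1-1/h,\tau_h)$ with $h\ne2$ lie above this line by at least a fixed amount. By (10), the sites in runs of length $h\ne2$ then have zero density, so there are none. The configuration is the $\uparrow\uparrow\downarrow\downarrow$ state.

In each case the average over translations gives (3), whatever the weights of the two lattice orientations.

*Proof of* (iii). Choose $\kappa'\in(\kappa,\kappa_1)$. By the variational principle, the mean diagonal correlator in any ground state with $\alpha\le\frac12+\kappa/S$ is at least its value in a ground state at $\frac12+\kappa'/S$. By (ii), the latter is $S^2(1-o(1))$. The bound $e\le-2S^2(1-\alpha)$ then forces the nearest-neighbor correlator to be $-S^2(1-o(1))$. Along any sequence of such ground states, every limiting measure is therefore concentrated on Néel configurations. ∎

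## 3 Concluding remarks

Both conclusions of Ivanov and Richter [5] about the Néel boundary have an exact counterpart at large spin. Néel correlations survive past $\alpha=0.49$ and past the classical point, up to

$$\alpha^*=\frac12+\frac{\kappa_1}S+o(1/S).$$

Theories that compare only the Néel and stripe states overestimate this range, since $\kappa_1<\kappa_0$. At their transition point the period-four state is lower than both, by $\delta S/2\pi\approx0.005\,S$ per site to leading order. The single predicted transition splits into two.

The theorem has two limitations. First, it is asymptotic and gives no explicit lower bound on $S$. It therefore does not locate the boundary for $S=1/2$, the case studied in [5], and it does not say down to which spin the period-four state persists. Second, $S$ tends to infinity before the distance does. The ordering pattern is established on every prescribed length scale for sufficiently large $S$, but long-range order at fixed $S$ and $\alpha>1/2$ is not proved here.
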